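\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\z}{{\bm z}}
\newcommand{\w}{{\bm w}}
\newcommand{\vv}{{\bm v}}
\newcommand{\bb}{{\bm b}}
\newcommand{\X}{{\bm X}}
\newcommand{\I}{{\cal I}}
\newcommand{\D}{{\cal D}}
\begin{document}
\title{Active constraints on passive scalar turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A passive scalar carried by a randomly forced two-dimensional conducting fluid is considered. It is proved that the magnetic potential lowers the regularity threshold for a passive dissipative anomaly strictly below the Obukhov--Corrsin value. If the velocity and the magnetic field have H\"older exponent $1/3$, a passive spectrum steeper than $k^{-1.49}$ allows no anomaly away from magnetic nulls. With a guide field and no magnetic input, particle trajectories collapse however rough the flow is, at a rate which is determined sharply. Both effects are traced to the conservation of area along flux tubes.
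\end{abstract}
\maketitle

A scalar stirred by a turbulent flow is {\em active} if it reacts on the velocity and {\em passive} otherwise. Celani, Cencini, Mazzino and Vergassola \cite{CCMV} compared the two in one and the same two-dimensional magnetohydrodynamic flow. They observed that the magnetic potential has no dissipative anomaly, whereas a passive scalar cascades to small scales. They turned the first fact into a Lagrangian constraint: the active input has the same integral along all trajectories that end at a given point. The passive anomaly was ascribed to the roughness of the flow, as it was in later accounts \cite{CCMV2,AB}. In this Letter we show that the active constraint also governs the {\em passive} scalar, and we derive the resulting bounds.

In a periodic box, for $0\le t\le T$, the active field $a$, the passive field $c$ and the incompressible velocity $\vv$ obey
\begin{align}
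\partial_t a+\vv\cdot\nabla a&=\kappa\Delta a+f_a\,,\label{a}\\
\partial_t c+\vv\cdot\nabla c&=\kappa\Delta c+f_c\,,\label{c}\\
\partial_t\vv+\vv\cdot\nabla\vv&=-\nabla\pi-\Delta a\nabla a+\nu\Delta\vv\,.\label{v}
\end{align}
Points are written $\z=(x,y)$, and $\bb=(-\partial_ya,\partial_xa)$ is the magnetic field. As in Ref.~\cite{CCMV}, the inputs are independent and white in time: $f_i\,dt=\sum_n\sigma_n(\z)\,dW^i_n$ for $i=a,c$, with finitely many smooth modes $\sigma_n$. The initial data are fixed and smooth, and so are the solutions for $\kappa,\nu>0$. The viscosity may depend on $\kappa$ in any way.

Let $\langle\cdots\rangle$ be the average over the inputs and $\|\cdot\|$ the $L^2$ norm. The energy balance keeps $\langle\|\bb\|^2\rangle$ bounded, so the active dissipation is $O(\kappa)$. Our concern is the passive dissipation in a (random) space-time region $\Omega$,
\[
\D(\Omega)=\Big\langle\iint_\Omega\kappa|\nabla c|^2\,d\z\,dt\Big\rangle\,.
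\]

For a general flow with $\delta_rv\sim r^\alpha$ and $\delta_rc\sim r^\beta$, there is no anomaly if $\alpha+2\beta>1$ \cite{Eyink,DEIJ}. The borderline is the Obukhov--Corrsin law, and it cannot be lowered in general \cite{CCS,BSW}. Stronger conclusions are known for {\em steady} flows, whose particles stay on streamlines \cite{ABC,BBDM}, and for dissipation confined to a thin set \cite{DDII}. In conducting fluids, a reduction of transport across field lines has long been recognized \cite{DG,MB}. To our knowledge it has not been shown to move the threshold.

As usual for statements of Onsager type, we assume regularity uniformly in $\kappa$. With $\alpha,\alpha',\beta\in(0,1)$, the hypotheses are
\begin{gather}
\sup_{t\le T}\big(\|\vv\|_{C^\alpha}+\|\bb\|_{C^{\alpha'}}\big)\ \text{is bounded in probability},\label{H1}\\
\Big\langle\iint|c(\z+{\bm r},t)-c(\z,t)|^p\,d\z\,dt\Big\rangle\le C|{\bm r}|^{p\beta}\,.\label{H2}
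\end{gather}
There are three results.

\medskip\noindent
(A) {\em Assume (\ref{H1}), and (\ref{H2}) with $p=2$. If}
\begin{equation}
\begin{gathered}
\alpha+\beta>(1-\beta)^2\,,\\
(\alpha+\beta)(1+\beta)>(1-\alpha')(1-\beta)\,,
\end{gathered}\label{cond}
\end{equation}
{\em then $\D(|\bb|\ge\delta)\to0$ as $\kappa\to0$, for every $\delta>0$. If $f_a=0$, condition (\ref{cond}) can be dropped.}

\medskip\noindent
(B) {\em Assume in addition that (\ref{H2}) holds for some $p>2$, and that the mean space-time volume of $\{|\bb|\le\delta\}$ is at most $C\delta^\gamma$ for all $\delta$ and $\kappa$. Put $\mu=\min\{\alpha',(1-\alpha)/2\}$. If}
\begin{equation}
\alpha+2\beta+\gamma\mu\,(1-2/p)>1\,,\label{cond2}
\end{equation}
{\em then the total passive dissipation tends to zero.}

\medskip\noindent
(C) {\em Let $f_a=0$, and allow a mean field, so that $a$ is periodic up to a multiple of $y$. Suppose that $\partial_ya\ge b_0>0$, $|\bb|\le M$ and $|\vv(\z)-\vv(\w)|\le M|\z-\w|^\alpha$ up to time $t$. Let $d\X=\vv\,ds+\sqrt{2\kappa}\,d{\bm B}$ be the backward trajectories ending at any given point at time $t$, and $\langle\cdots\rangle_X$ the average over them. Then}
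\begin{equation}
\big\langle|\X(0)-\langle\X(0)\rangle_X|^2\big\rangle_X\le C\big[\kappa t+t^2(\kappa t)^\alpha\big]\,,\label{disp}
\end{equation}
{\em where $C$ depends only on $b_0$ and $M$. The passive dissipation is $O(\kappa^\alpha)$, with no assumption of the type (\ref{H2}). The bound (\ref{disp}) is attained, up to the constant, by exact solutions of (\ref{a}) and (\ref{v}).}

\medskip
The Obukhov--Corrsin exponent $\beta=(1-\alpha)/2$ satisfies (\ref{cond}) and (\ref{cond2}) strictly, for all $\alpha',\gamma>0$ and $p>2$. It is therefore never the threshold in this system. The second inequality in (\ref{cond}) follows from the first when $\alpha'\ge\beta^2$, so that (A) applies to every $\beta$ above
\begin{equation}
\beta_*=\tfrac12\big(3-\sqrt{5+4\alpha}\,\big)\label{star}
\end{equation}
as soon as $\alpha'>\beta_*^2$.

The simulations of Refs.~\cite{CCMV,CCMV2} gave a velocity spectrum close to $k^{-5/3}$ and a spectrum $k^{-3.6\pm0.1}$ for $a$. If intermittency is ignored, these slopes mean $\alpha=1/3$ and $\alpha'=0.3$, whence $\beta_*\simeq0.242$. For $\beta>\beta_*$, condition (\ref{cond2}) then holds with $p=3$ and $\gamma$ near $2$, the value for a field with a bounded probability density. The steepest spectrum left open for an anomalous passive scalar is $k^{-1-2\beta_*}\simeq k^{-1.48}$. The measured one was $k^{-1.4\pm0.1}$ \cite{CCMV}, which agrees with this bound and not with the Obukhov--Corrsin $k^{-5/3}$.

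The mechanism is as follows. The active constraint holds two neighboring particles in a thin flux tube, which only the input $f_a$ makes them leave. By incompressibility, the area of tube between them is nearly conserved. Their separation {\em along} the tube thus feels only the velocity difference {\em across} it. To exploit this we use a two-point balance in the manner of Duchon and Robert \cite{DR}, with a kernel that follows the tubes. The area coordinate is borrowed from one-dimensional transport \cite{Gusev}, and filters with two widths have been used for the Vlasov equation \cite{BBN}.

We start the proof of (A) with two reductions. It\^o's formula for $\|c\|^2$ shows that $\sup_t\|c\|^2$ and $\kappa\int\|\nabla c\|^2dt$ have moments bounded uniformly in $\kappa$. Stop the evolution when the norm in (\ref{H1}) first exceeds $M$. By the Cauchy--Schwarz inequality, the dissipation so discarded is at most a constant times the square root of the probability of stopping before $T$. This is uniformly small for large $M$, so it suffices to prove (A) and (B) for the stopped evolution. The sign $\lesssim$ hides constants that may depend on $M$, and in the proof of (A) on $\delta$, but not on $\kappa$ or on the filter lengths.

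Next we localize. Take a square $U$ so small that $\nabla a$ varies by less than $\delta/8$ on it, and a smooth weight $0\le\varphi\le1$ with compact support in $U$. Let $\bar b(t)$ be an average of $\partial_ya$ over $U$ with a smooth, compactly supported weight. Let $\chi\ge0$ be a smooth function of $\bar b$, equal to $0$ for $\bar b\le\delta/4$ and to $1$ for $\bar b\ge\delta/2$. By (\ref{a}), $\chi$ has bounded drift and noise coefficients.

Where $|\bb|\ge\delta$, one of $\pm\partial_xa$, $\pm\partial_ya$ is at least $\delta/\sqrt2$. Hence finitely many products $\chi\varphi$, with the axes turned by right angles, add up to at least one there. We need only treat one of them. Whenever $\chi$ or its derivatives are nonzero,
\begin{equation}
\delta/8\le\partial_ya\le M\quad\text{on }U\,,\label{mono}
\end{equation}
and all the estimates below are made at such times.

Let us now build the kernel. Let $G\ge0$ be smooth, with unit integral and support in $[-1,1]$, and put $G_\ell=\ell^{-1}G(\cdot/\ell)$. Take two small lengths $\ell\le R$. For a level $h$ and points $\z=(x,y)$, $\w=(x',y')$ of $U$, define
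\begin{gather*}
H(\z)=G_\ell\big(a(\z)-h\big)\,,\qquad [u](x)=\int Hu\,dy\,,\\
F=\int_x^{x'}[1](x'')\,dx''\,,\\
K(\z,\w)=\int dh\,H(\z)H(\w)\,G_R(F)\,,
\end{gather*}
where $y$ runs over a column of $U$. The quantity $F$ is the area of the tube between $x$ and $x'$, per unit magnetic flux.

By (\ref{mono}), the section $\Sigma(x,h)=\{y:|a-h|\le\ell\}$ has length of order $\ell$, and $1/M\le[1]\le8/\delta$. Since $\partial_{x'}F=[1](x')$, the factor $G_R(F)$ forces $|x-x'|\le MR$. Field lines have bounded slope, so for $\z$ in the support of $\varphi$ the whole piece of tube lies within $O(R)$ of $\z$, inside $U$. Integrating over $y'$, $x'$ and $h$ in turn gives
\begin{equation}
\int K(\z,\w)\,d\w=1\,.\label{norm}
\end{equation}
The functional we shall follow is
\[
J=\iint\varphi(\z)K(\z,\w)\,q\,d\z\,d\w\,,\quad q=\big(c(\z)-c(\w)\big)^2 .
\]
It is smooth in $a$ and $c$, whether or not (\ref{mono}) holds.

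To estimate it, split $\varphi=\sum_j\varphi_j$ by a partition of unity on squares of side $R$, with $|\nabla\varphi_j|\lesssim1/R$. Let $B_j$ be an enlarged square, of side $O(R)$, containing all pieces of tube that meet the $j$th one. These squares have bounded overlap. In the $j$th part of $J$ we may subtract from $c$ its mean over $B_j$, and we do so. That part is a combination of the three integrals
\begin{equation}
\int dh\,dx\,dx'\,G_R(F)\,[\varphi_jc^k](x)\,[c^{2-k}](x')\,,\label{three}
\end{equation}
with $k=0,1,2$. The size of $c$ and its variation across the tube are measured by
\[
N^2=\frac1\ell\int_\Sigma c^2dy\,,\quad
D^2=\frac1{\ell^2}\iint_{\Sigma\times\Sigma}|c(y)-c(\tilde y)|^2dy\,d\tilde y\,,
\]
each summed over the two sections at $x$ and $x'$.

Write $\I(Q)=\sum_jR^{-1}\int Q\,dh\,dx\,dx'$, over $|x-x'|\le MR$ and those $\Sigma(x,h)$ that meet the $j$th square. A point belongs to the sections of an $h$-interval of length $2\ell$. Therefore $\I(N^2)\lesssim\sum_j\int_{B_j}c^2$, which is controlled by the mean square increment of $c$ over distances $O(R)$. In the same way, $\I(D^2)$ is controlled by that over vertical distances $O(\ell)$. From (\ref{H2}),
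\begin{equation}
\Big\langle\int\I(N^2)dt\Big\rangle\lesssim R^{2\beta},\quad
\Big\langle\int\I(D^2)dt\Big\rangle\lesssim\ell^{2\beta}.\label{ND}
\end{equation}

Consider $u=\psi c^k$, with $k\le2$ and $|\psi|+R|\nabla\psi|\lesssim1$ on $B_j$. On either section, the Cauchy--Schwarz inequality bounds the mean of $|u|$ by a constant times $N^k$. It bounds the mean of $|u(y)-u(\tilde y)|$ by a constant times $\lambda N^k$, where $\lambda=\ell/R+D/N$ (and $D/N=0$ if $N=0$). It follows that
\begin{equation}
|[u]|\lesssim N^k\,,\qquad \ell\,|\partial_h[u]|\lesssim(\lambda+\ell^{\alpha'})N^k\,.\label{key}
\end{equation}
Indeed, $\partial_h[u]=-\int G_\ell'(a-h)\,u\,dy$, while $\int G_\ell'(a-h)\,\partial_ya\,dy=0$. We may thus subtract from $u/\partial_ya$ its mean over the section, on which $1/\partial_ya$ varies by $O(\ell^{\alpha'})$. For $k=0$, the bound (\ref{key}) holds with $\lambda=\ell/R$ on every intermediate section as well.

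We now apply It\^o's formula to $\chi J$. The drift of $J$ consists of advective, diffusive and noise terms.

Advection transports $H(\z)H(\w)q$ with the operator $L=\partial_t+\vv(\z)\cdot\nabla_{\z}+\vv(\w)\cdot\nabla_{\w}$. By incompressibility, it also gives $\partial_t[1]=-\partial_x[v_x]$. Hence
\begin{equation}
LF=g(\w)-g(\z)\,,\quad g(\z)=v_x(\z)[1](x)-[v_x](x)\,.\label{LF}
\end{equation}
This is the approximate conservation of area announced above. On a section one has $|g|\lesssim\ell^\alpha$ and $[g]=0$, so that $|[gu]|\lesssim\ell^\alpha\lambda N^k$. After an integration by parts, the advective drift of $J$ is
\[
\iint(\vv\cdot\nabla\varphi)Kq+\int dh\iint\varphi\,H(\z)H(\w)\,G_R'(F)\,(LF)\,q\,.
\]
Expand the second integral as in (\ref{three}). One of the two brackets then carries a factor $g$, and $|G_R'|\lesssim R^{-2}$. The advective drift is therefore
\begin{equation}
\lesssim\I(N^2)+\frac{\ell^\alpha}{R}\,\I\Big(DN+\frac\ell RN^2\Big)\,.\label{adv}
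\end{equation}

Diffusion of $c$ contributes
\[
\kappa\iint\varphi K\big\{(\Delta_{\z}+\Delta_{\w})q-2|\nabla c(\z)|^2-2|\nabla c(\w)|^2\big\}\,.
\]
By (\ref{norm}), the negative terms add up to at most $-2\kappa\int\varphi|\nabla c|^2$. Diffusion of $a$ enters through factors $\kappa G_\ell'(a-h)\Delta a$, in $H(\z)$, in $H(\w)$ or inside $F$. Integrate each Laplacian by parts once; inside $F$ this leaves bounded end terms at $x$ and $x'$. Since $|\nabla a|\le M$, all these remainders are bounded by $C_{\ell,R}\,\kappa\,(\|c\|^2+\|c\|\|\nabla c\|)$. Their mean time integral is $O(\sqrt\kappa)$ at fixed $\ell$ and $R$.

The passive noise contributes $\sum_n\iint\varphi K(\sigma_n(\z)-\sigma_n(\w))^2\lesssim R^2$. There is no cross term between the two noises, which are independent.

The active noise is the delicate part. It contributes $\frac12\sum_nJ_n''$, where primes denote derivatives of $J$ along $a+s\sigma_n$ at $s=0$. Adding a constant to $a$ merely shifts $h$. In (\ref{three}) we can thus replace $\sigma_n$ by $R\hat\sigma$, its deviation from its value at the center of $B_j$, with $|\hat\sigma|+R|\nabla\hat\sigma|\lesssim1$. The integrand is $Q=R^{-1}G(A_0)A_1A_2$, where
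\[
A_0=F/R\,,\quad A_1=[\varphi_jc^k](x)\,,\quad A_2=[c^{2-k}](x')\,.
\]
Let $A_i^{(m)}$ be $A_i$ with $\hat\sigma^m$ inserted in its bracket. Then $\partial_s^mA_i=(-R\partial_h)^mA_i^{(m)}$. Write $Q_{il}=\partial^2Q/\partial A_i\partial A_l$. The terms containing $\partial_h^2A_i^{(2)}$ can be integrated by parts in $h$, because $A_1$ and $A_1^{(2)}$ have compact support. This gives
\begin{multline}
\int\partial_s^2Q\,dh=R^2\sum_{i,l}\int dh\,Q_{il}\\
\times\big(\partial_hA_i^{(1)}\partial_hA_l^{(1)}-\partial_hA_i^{(2)}\partial_hA_l\big)\,.\label{ibp}
\end{multline}
By (\ref{key}), each $h$-derivative multiplies the bounds $1$, $N^k$, $N^{2-k}$ on $A_0$, $A_1$, $A_2$ by $(\lambda+\ell^{\alpha'})/\ell$. Every term in (\ref{ibp}) has two such derivatives, so the small factor appears {\em twice}:
\begin{align}
|J_n''|&\lesssim(R/\ell)^2\,\I\big((\lambda+\ell^{\alpha'})^2N^2\big)\nonumber\\
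&\lesssim(R/\ell)^2\,\I\big(D^2+\ell^{2\alpha'}N^2\big)+\I(N^2)\,.\label{ito}
\end{align}
Likewise $|J_n'|\lesssim(R/\ell)\,\I((\lambda+\ell^{\alpha'})N^2)$, which is bounded by the last line of (\ref{ito}). This controls the covariation of $\chi$ and $J$. The drift of $\chi$ costs only $J\lesssim\I(N^2)$.

Now integrate in time and average. The martingales have zero mean, by the moment bounds on $c$. The final value of $\chi J$ is nonnegative and its initial value is $O(R^2)$. Inserting (\ref{ND}) into (\ref{adv}) and (\ref{ito}), and using $\ell\le R$, we obtain
\begin{multline}
\limsup_{\kappa\to0}\Big\langle\iint\chi\varphi\,\kappa|\nabla c|^2\Big\rangle
\lesssim\ell^{\alpha+\beta}R^{\beta-1}\\
+\frac{R^2}{\ell^2}\big(\ell^{2\beta}+\ell^{2\alpha'}R^{2\beta}\big)+R^{2\beta}\,.\label{main}
\end{multline}
The first term is due to the shear across the tube. The second is due to the slipping of particles through field lines under $f_a$. With $R=\ell^\zeta$, the right-hand side vanishes as $\ell\to0$ if
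\[
\max\Big\{1-\beta,\frac{1-\alpha'}{1+\beta}\Big\}<\zeta<\min\Big\{1,\frac{\alpha+\beta}{1-\beta}\Big\}\,.
\]
Such a $\zeta$ exists under (\ref{cond}). If $f_a=0$ the second term is absent, and one lets $\ell\to0$ and then $R\to0$. This proves (A).

Let us turn to (B), where the point is that weak fields fill little space. Take an ordinary mollifier $K_r(\z-\w)\ge0$ of radius $r<1$, and put $\bb_r=K_r*\bb$ and $\delta=r^\mu$. Then $|\bb_r-\bb|\le M\delta$. Use the same functional $J$, with kernel $K_r$ and weight $\varphi=\Phi(\bb_r/\delta)$. Here $\Phi\ge0$ is smooth, equal to one on the disc of radius $M+1$ and to zero outside the disc of radius $M+2$. Thus $\varphi=1$ where $|\bb|\le\delta$, and $|\bb|\lesssim\delta$ within a distance $r$ of the support of $\varphi$.

The advective part of the induction equation is $\partial_tb_i=\partial_l(b_lv_i-v_lb_i)$. With ${\bm u}=\vv(\w)-\vv(\z)$ and $\nabla\cdot\bb=0$, it gives
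\begin{multline*}
(\partial_t+\vv\cdot\nabla)\,b_{r,i}(\z)\\
=\int\partial_lK_r(\z-\w)\,\big\{b_l(\w)u_i-u_lb_i(\w)\big\}\,d\w\,.
\end{multline*}
This is $O(\delta r^{\alpha-1})$ on the support of $\varphi$, so $|L\varphi|\lesssim r^{\alpha-1}$. The It\^o correction to $\varphi$ is $O(\delta^{-2})$, and $\delta^{-2}\le r^{\alpha-1}$ by the choice of $\mu$. Also $|LK_r|\lesssim r^{\alpha-3}$. The diffusive remainders, the passive noise and the initial term are treated as before. H\"older's inequality and (\ref{H2}), applied to $q$ on the set $|\bb|\lesssim\delta$, then give
\[
\limsup_{\kappa\to0}\D(|\bb|\le\delta)\lesssim r^{\alpha-1}\,r^{2\beta}\,\delta^{\gamma(1-2/p)}+r^2\,.
\]
By (A), the rest of the box contributes nothing in the limit. The right-hand side vanishes with $r$ under (\ref{cond2}), which proves (B). In that case the passive variance grows linearly in time, like the active one.

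We finally prove (C), directly in terms of trajectories. Unfold the box onto the plane and fix the end point $\z_0=(x_0,y_0)$. Put $h=a(\z_0,t)$ and $\ell=\sqrt{\kappa t}$. Constants now depend only on $b_0$ and $M$.

Along any backward trajectory, (\ref{a}) makes $a$ a martingale with quadratic variation at most $2M^2\ell^2$. Its increment $\Delta_Xa$ over any part of $[0,t]$ therefore obeys
\begin{equation}
\big\langle e^{|\Delta_Xa|/\ell}\big\rangle_X\le2e^{M^2}\,.\label{exp}
\end{equation}
This is the constraint of Ref.~\cite{CCMV} in quantitative form. It fixes one coordinate of the particle, and we shall construct a second one.

Mark the flux tube with a dye $n$ that solves (\ref{c}) without input, starting from $n=\ell^{-1}{\rm sech}((a-h)/\ell)$. The value $n(\z,s)$ is the average of this datum over the trajectories ending at $(\z,s)$. By (\ref{exp}), and Jensen's inequality for the lower bound,
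\begin{equation}
C^{-1}e^{-|a-h|/\ell}\le\ell\,n\le Ce^{-|a-h|/\ell}\label{dye}
\end{equation}
at all points and all times $s\le t$. Consequently $\rho=\int n\,dy$ lies between two positive constants. With $j=\int v_xn\,dy$, it satisfies $\partial_s\rho+\partial_xj=\kappa\partial_x^2\rho$. There is thus a function $\theta(x,s)$ with $\partial_x\theta=\rho$ and $\partial_s\theta=\kappa\partial_x\rho-j$, and
\begin{multline*}
(\partial_s+\vv\cdot\nabla-\kappa\Delta)\theta\\
=\int n(x,y')\,\big\{v_x(x,y)-v_x(x,y')\big\}\,dy'\,.
\end{multline*}
Since $b_0|y-y'|\le|a(x,y)-h|+|a(x,y')-h|$, the bound (\ref{dye}) shows that the right-hand side is $O(\ell^\alpha+|a-h|^\alpha)$. Along $\X$ its mean square is $O(\ell^{2\alpha})$, by (\ref{exp}). The martingale part of $\theta$ along $\X$ has variance $O(\ell^2)$. Hence
\begin{align*}
\big\langle|\theta(X_x(0),0)-\theta(x_0,t)|^2\big\rangle_X&\lesssim t^2\ell^{2\alpha}+\ell^2\,,\\
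\big\langle|a(\X(0),0)-h|^2\big\rangle_X&\lesssim\ell^2\,.
\end{align*}
The map $\z\mapsto(\theta,a)$ at time zero has a Lipschitz inverse, and (\ref{disp}) follows.

For $f_c=0$, the loss $\|c(0)\|^2-\|c(t)\|^2$ is the integral over $\z_0$ of the variance of $c(\X(0),0)$ \cite{DE}. By (\ref{disp}) it is $O(\kappa^\alpha)$. The input $f_c$ is independent of the flow, so each of its increments acts as a further, uncorrelated smooth datum. The same bound then holds for the mean dissipation.

To see that (\ref{disp}) is sharp, take $\nu=\kappa$, an integer $k$, and the exact solution
\[
a=y\,,\qquad\vv=\big(k^{-\alpha}e^{-\kappa k^2s}\sin ky,\,0\big)\,,
\]
whose H\"older norm is bounded uniformly in $k$. The coordinate $X_y$ is a Brownian motion. For $\kappa k^2t=1$, rescaling shows that $X_x(0)$ has variance $2\kappa t+t^2(\kappa t)^\alpha V(ky_0)$. Here $V(\phi)$ is the variance of $\int_0^1e^{s-1}\sin(\phi+\sqrt2B_s)\,ds$, which is continuous, periodic and strictly positive. This completes the proof of (C).

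Roughness and incompressibility are therefore not enough to split trajectories in a conducting fluid. There is no conflict with the simulations of Ref.~\cite{CCMV}, in which the potential is forced and the field has nulls. Those are precisely the two routes to a passive cascade that (A) leaves open for regular fields.

Some questions remain. The regularity hypotheses have been assumed and not derived from (\ref{v}), and (\ref{H1}) excludes current sheets across which $\bb$ jumps in the limit. Nor have we shown that an anomaly does occur below $\beta_*$. If one {\em postulates} that $c$ varies as much over the width of a tube as over its length, in the spirit of critical balance \cite{GS}, the shear and slip terms in (\ref{main}) are both of order one at $\beta=(1-\alpha)/3$. For $\alpha=1/3$ this would be a $k^{-13/9}$ spectrum. Whether the dynamics selects this value is an open problem.

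\end{document}
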